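\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\bS}{\mathbf S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Tri}{\operatorname{Tri}}

\title[Definite integral Albert algebras by reduction]
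{Definite integral Albert algebras:\\ reduction theory and flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the definite Albert algebras over $\Z$ by row and column
operations on $3\times3$ Hermitian matrices over Coxeter's octonions.
Mordell's inequality shows that the least trace of a positive rank-one element
is $1$ or $2$.  The value $1$ characterizes the standard order.  In the case of
the value $2$, three choices in $E_8/2E_8$ bring the matrix to a single normal
form.  Counting these choices gives the stabilizer of a flag, and a double
count gives the $819$ rank-one elements of trace $2$.  This yields the two
classes, both automorphism orders, transitivity on the $2457$ frames, and
uniqueness of the Peirce--triality gluing data.  The proof uses no mass
formula, modular form, Niemeier lattice, or Golay code.
\end{abstract}

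\maketitle

\section{Introduction}

Our purpose is to show that the two definite Albert algebras over $\Z$, and the
orders of their automorphism groups, come out of the classical reduction theory
of positive forms.  An Albert algebra is \emph{definite} if its trace pairing is
positive definite.  The first example is $J_I=\Her_3(\cO)$, the Hermitian
matrices over Coxeter's octonion order.  The second is the Elkies--Gross
isotope $J_E=J_I^{(v)}$, where
\begin{equation}\label{eq:v}
 v=\begin{pmatrix}
 2&\beta&\bar\beta\\ \bar\beta&2&\beta\\ \beta&\bar\beta&2
 \end{pmatrix},
 \qquad \beta\in\cO,\quad \beta^2+\beta+2=0.
\end{equation}
We treat such a matrix as a ternary Hermitian form of determinant $1$ and
reduce it.

That there are no other classes goes back to Gross and Elkies--Gross
\cite{Gross,ElkiesGross}; see Conrad \cite[Example~7.4]{Conrad} for the group
schemes and Garibaldi--Petersson--Racine \cite[Section~14]{GPR} for the
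algebras.  That proof identifies the two automorphism groups and checks that
they exhaust Gross's mass formula.  The trace-zero lattice of $J_E$ was
characterized by Borcherds \cite[Section~5.7]{Borcherds}.  Elkies and Gross
studied its $819$-point shell and the triples in it, and sketched a uniqueness
proof through the Niemeier lattice $N(A_1^{24})$
\cite[Sections~7 and~9]{ElkiesGrossCubic}, which H\"ohn completed
\cite{HohnLattice}.

The closest work is H\"ohn's paper \cite{HohnAlbert}, whose main theorem is
Theorem~\ref{thm:main} below.  There the group orders are obtained before the
groups are identified.  The mass of the framed nonstandard classes is computed
from Gan's exceptional Siegel--Weil formula, or from Gross's mass and the
geometry of the shell.  It is then matched with a stabilizer bound that rests
on harmonic theta series, line deletion, and an orbit calculation for the Golay
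code in \cite{HohnLattice}.

The proof given here replaces all of these by elementary transformations of a
$3\times3$ matrix.  Its one substantial outside input is the description of
definite algebras as isotopes of $J_I$, which follows from the rational and
local classifications by strong approximation.  This step is taken in the same
way in \cite[proof of Lemma~3.1]{HohnAlbert}, and it says nothing about the
number of classes.  After it we need only standard identities of cubic Jordan
algebras, the short vectors of $E_8$, and the order $12096$ of $\Aut(\cO)$.

Several of the ideas are old.  The division algorithm in $\cO$ is Coxeter's
\cite{Coxeter}, and the elementary transformations belong to the theory of the
exceptional modular group \cite{Baily}.  The bound on the minimum is Mordell's
comparison of a form with its adjoint \cite{Mordell}, and the treatment of the
case of equality follows the pattern of Korkine--Zolotareff \cite{KZ}.  Our
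normal form is a Gram matrix of Klein's Hermitian lattice over $\Q(\sqrt{-7})$;
see \cite{AllcockKato}.  Embeddings of quadratic orders in $\cO$ are studied in
\cite{ElkiesGrossOct}, and we claim no novelty for Lemma~\ref{lem:lambda}.  The
valencies $18,288,512$ appear in \cite{ElkiesGrossCubic,HohnLattice}, and our
double count is the usual one for a generalized hexagon.  What we have not seen
elsewhere is the use of reduction to prove the classification, and the count in
Proposition~\ref{prop:normal-form}.

Section~\ref{sec:setup} sets up the matrices, and Section~\ref{sec:minimum}
bounds their minimum.  Section~\ref{sec:normal} contains the normal form,
Section~\ref{sec:shell} counts rank-one elements, and
Section~\ref{sec:classes} assembles the proof.  The gluing data are defined in
Appendix~\ref{sec:gluing}.

A \emph{scale-$2$ frame} of $J$ is an unordered triple
$\{2f_1,2f_2,2f_3\}\subset J$, where the $f_i$ are orthogonal primitive
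idempotents of $J\otimes\Q$.  It is \emph{primitive} if the $f_i$ do not all
lie in $J$.

\begin{theorem}[classification by reduction]\label{thm:main}
Every definite Albert algebra over $\Z$ is isomorphic to exactly one of $J_I$
and $J_E$, and
\[
 \begin{aligned}
 |\Aut(J_I)|&=2^{15}3^6 5^2 7=4\,180\,377\,600,\\
 |\Aut(J_E)|&=2^{12}3^5 7^2 13=634\,023\,936.
 \end{aligned}
\]
The algebra $J_E$ has $2457$ primitive scale-$2$ frames.  They form one orbit
under $\Aut(J_E)$, and each has a stabilizer of order $258048$.  Their complete
Peirce--triality gluing data are mutually isomorphic.  An admissible definite
datum whose frame is primitive of scale $2$, and whose order has no rank-one
element of trace $1$, belongs to this same isomorphism class.
\end{theorem}

The proof explains the two orders through the factorizations
\[
 |\Aut(J_I)|=6\cdot240^2\cdot12096,\qquad
 |\Aut(J_E)|=(819\cdot18)\cdot(128\cdot2\cdot8)\cdot21.
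\]
In the second, $819\cdot18$ counts flags, $128\cdot2\cdot8$ counts the ways of
reducing to normal form once a flag is chosen, and $21$ is the order of the
stabilizer in $\Aut(\cO)$ of a root of $\lambda^2-\lambda+2$.

\section{Integral octonions, Hermitian matrices, and polarizations}
\label{sec:setup}

\subsection{The octonion order}

Let $n$ be the norm of the real octonions $\OO$, and put
$(u,w)=n(u+w)-n(u)-n(w)$.  With this pairing $\cO$ is the lattice
\[
 E_8=\Bigl\{x\in\Z^8\cup(\Z+\tfrac12)^8:\ \sum x_i\in2\Z\Bigr\},
 \qquad n(x)=\tfrac12(x,x).
\]
We use the following classical facts; see \cite[Chapter~4]{ConwaySloane} and
\cite[Chapters~9--10]{ConwaySmith}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} For each $\xi\in\OO$ there is $u\in\cO$ with
$n(\xi+u)\le\frac12$.
\item\label{O2} There are $240$ units and $2160$ elements of norm $2$.  The
isometry group of $E_8$ is transitive on each of these sets.
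\item\label{O3} A class in $\cO/2\cO$ of odd norm contains exactly two units.
A nonzero class of even norm contains exactly $16$ elements of norm $2$ and
$128$ of norm $4$.
\item\label{O4} $|\Aut(\cO)|=12096=2^6 3^3 7$.
\end{enumerate}
Here \ref{O3} follows from \ref{O2}.  The elements of norm at most $4$
congruent to $(2,0^7)$ are the $16$ vectors $(\pm2,0^7)$, in all positions, and
the $128$ vectors $(\pm1^8)$ with an odd number of minus signs.  Congruent
units are equal or opposite.  Since $1+240/2+2160/16=256$, all classes are
accounted for.

\subsection{Hermitian matrices and elementary transformations}

Let $\Lambda=\Her_3(\cO)$, with diagonal idempotents $e_1,e_2,e_3$ and identity
matrix $I$.  For $x=(x_{ij})$ and $\{i,j,k\}=\{1,2,3\}$, the norm, the
unimodular trace pairing, and the adjoint are
\begin{gather*}
 N(x)=x_{11}x_{22}x_{33}-x_{11}n(x_{23})-x_{22}n(x_{13})-x_{33}n(x_{12})
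       +(x_{12}x_{23},x_{13}),\\
 T(x,y)=\sum_i x_{ii}y_{ii}+\sum_{i<j}(x_{ij},y_{ij}),\\
 x^\#_{kk}=x_{ii}x_{jj}-n(x_{ij}),\qquad
 x^\#_{ij}=x_{ik}x_{kj}-x_{kk}x_{ij}.
\end{gather*}
Put $x\times y=(x+y)^\#-x^\#-y^\#$.  The $(1,1)$ entry of the identity
$x^{\#\#}=N(x)x$ reads
\begin{equation}\label{eq:adjoint}
 x_{11}N(x)=x^\#_{22}x^\#_{33}-n(x^\#_{23}).
\end{equation}
For the general facts on cubic Jordan algebras and the positive cone that are
recalled below, see \cite{SpringerVeldkamp,FK,GPR}.

Let $\bS$ be the algebraic group of linear maps of $\Lambda\otimes\Q$ that
preserve $N$, and let $\Gamma\subset\bS(\Q)$ be the stabilizer of $\Lambda$.
The contragredient $g^*$ of $g\in\Gamma$, defined by $T(g^*x,gy)=T(x,y)$, lies
in $\Gamma$ and satisfies $(gx)^\#=g^*x^\#$.

The group $\Gamma$ contains the permutations of the three indices.  For
$u\in\cO$ it also contains the \emph{elementary transformation} $\tau_{ij}(u)$,
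given by
\begin{equation}\label{eq:tau}
 x_{ij}\mapsto x_{ij}+x_{ii}u,\qquad
 x_{kj}\mapsto x_{kj}+x_{ki}u,\qquad
 x_{jj}\mapsto x_{jj}+(x_{ij},u)+x_{ii}n(u).
\end{equation}
The conjugate entries change accordingly, and the other entries are fixed.
Indeed, $\tau_{12}(u)$ has inverse $\tau_{12}(-u)$ and leaves
$x_{11},x^\#_{22},x^\#_{33},x^\#_{23}$ unchanged, so it preserves $N$ by
\eqref{eq:adjoint}; the other cases follow by permuting indices.  Substitution
in $T$ gives
\begin{equation}\label{eq:tau-dual}
 \tau_{ij}(u)^*=\tau_{ji}(-\bar u).
\end{equation}
Note that $\tau_{ij}(u)$ fixes every matrix whose $i$th row vanishes.

\subsection{From Albert algebras to polarizations}

Following \cite{ElkiesGross}, we call $a\in\Lambda$ a \emph{polarization} if it
is positive definite and $N(a)=1$.  Then $a^\#=a^{-1}$ is a polarization too.
The operator $U_ay=T(a,y)a-a^\#\times y$ is a self-adjoint element of $\Gamma$,
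with $U_aa^\#=a$.  The isotope $J_a=J_I^{(a)}$ is an Albert algebra over $\Z$
with underlying lattice $\Lambda$ and norm $N$ \cite[Section~13]{GPR}.  It has
the same rank-one elements as $J_I$, and its identity, trace, and trace pairing
are
\begin{equation}\label{eq:isotope}
 E=a^\#,\qquad \Tr(x)=T(a,x),\qquad \langle x,y\rangle=T(x,U_ay).
\end{equation}
It is definite, since $U_{a^{1/2}}$ is an isomorphism
$J_a\otimes\R\to\Her_3(\OO)$.  The isomorphisms between Albert algebras are the
linear bijections that preserve norm and identity.

We quote three published results.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $J$ is definite, then $J\otimes\Q\cong J_I\otimes\Q$, and
$J\otimes\Z_p\cong J_I\otimes\Z_p$ for every prime $p$
\cite[Example~11.2 and Proposition~11.3]{GPR}.
\item\label{A2} The group $\bS$ is connected, simply connected, and almost
simple of type $E_6$ \cite[Theorem~7.3.2]{SpringerVeldkamp}.
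\item\label{A3} A simply connected almost simple $\Q$-group has a connected
group of real points.  If that group is noncompact, the rational points are
dense in the finite adelic points \cite[Proposition~7.6 and Theorem~7.12]{PR}.
\end{enumerate}
The unipotent elements \eqref{eq:tau} show that $\bS(\R)$ is noncompact.  Being
connected, it preserves the positive cone, which is the component of
$\{N\ne0\}$ containing $I$.  In particular $\Gamma$ acts on the polarizations.

\begin{proposition}[algebras as polarizations]\label{prop:dictionary}
Every definite Albert algebra over $\Z$ is isomorphic to $J_a$ for a
polarization $a$.  The isomorphisms $J_a\to J_{a'}$ are the maps $g^*$ with
$g\in\Gamma$ and $ga=a'$.
\end{proposition}

\begin{proof}
By \ref{A1}, we may regard $J$ as a lattice in $\Lambda\otimes\Q$ with identity
$I$ and norm $N$, and there is a finite adelic point $(g_p)$ of $\bS$ with
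$g_p(\Lambda\otimes\Z_p)=J\otimes\Z_p$ for all $p$.  By \ref{A2} and \ref{A3}
there is $\delta\in\bS(\Q)$ with $\delta\Lambda=J$.  Then
$a=(\delta^{-1}I)^\#$ is a polarization, and $\delta\colon J_a\to J$ preserves
norm and identity.  The second assertion follows from $g^*a^\#=(ga)^\#$.
\end{proof}

\section{The minimum of a polarization}\label{sec:minimum}

\subsection{Rank-one elements and flags}

Let $\cR$ be the set of nonzero $x\in\Lambda$ with $x^\#=0$ and nonnegative
diagonal entries.  These are the rank-one elements of $\Lambda$ in the closure
of the positive cone, so $\cR$ is stable under $\Gamma$.  Every rank-one
element of $\Lambda$ lies in $\cR$ or in $-\cR$.  For $x\in\cR$ we have
$x_{ii}x_{jj}=n(x_{ij})$; hence a zero diagonal entry forces its whole row to
vanish.

A \emph{flag} is a pair $(x,y)$ of elements of $\cR$, both primitive in
$\Lambda$, with $T(x,y)=0$.  We let $\Gamma$ act by $g(x,y)=(g^*x,gy)$, and
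call $(e_1,e_3)$ the \emph{standard flag}.  Let $\Gamma_{12}$ be the subgroup
generated by the $\tau_{12}(u)$, the $\tau_{21}(u)$, and the transposition of
the indices $1,2$.  It fixes $e_3$ and is stable under $g\mapsto g^*$.

\begin{lemma}[Euclid's algorithm]\label{lem:euclid}
The group $\Gamma$ is transitive on the primitive elements of $\cR$ and on the
flags.
\end{lemma}

\begin{proof}
Let $y\in\cR$ be primitive, and suppose $0<y_{ii}\le y_{jj}$ with $i\ne j$.  By
\ref{O1}, some $\tau_{ij}(u)$ makes $n(y_{ij})\le y_{ii}^2/2$.  The new entry
$y_{jj}=n(y_{ij})/y_{ii}$ is at most $y_{ii}/2$, so the sum of the diagonal
entries has decreased.  After finitely many steps only one diagonal entry is
nonzero.  By primitivity $y$ is then some $e_i$, and a permutation makes it
$e_3$.  In a flag $(x,e_3)$ the third row of $x$ vanishes, so the same
algorithm takes $x$ to $e_1$ within $\Gamma_{12}$.
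\end{proof}

\subsection{Mordell's inequality}

The \emph{minimum} of a polarization $a$ is the positive integer
\[
 \mu(a)=\min_{x\in\cR}T(a,x),
\]
the least trace of a positive rank-one element of $J_a$.  It is constant on
$\Gamma$-orbits.  Since $a=U_aa^\#$, we have $\mu(a^\#)=\mu(a)$.  Therefore
\begin{equation}\label{eq:diagonal}
 \text{every diagonal entry of $a$ and of $a^\#$ is at least $\mu(a)$.}
\end{equation}
A flag $(x,y)$ is \emph{short} for $a$ if $T(a,x)=T(a^\#,y)=2$.  An element
$g\in\Gamma$ carries the short flags of $a$ to those of $ga$.

\begin{proposition}[the two minima]\label{prop:minimum}
Every polarization $a$ has $\mu(a)\le2$.  If $\mu(a)=1$, then $a\in\Gamma I$.
If $\mu(a)=2$, then every $y\in\cR$ with $T(a^\#,y)=2$ is the second member of
a short flag.
\end{proposition}

\begin{proof}
Put $\mu=\mu(a)$ and take any $y\in\cR$ with $T(a^\#,y)=\mu$.  It is primitive,
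so by Lemma~\ref{lem:euclid} we may assume $y=e_3$, that is, $a^\#_{33}=\mu$.
The group $\Gamma_{12}$ preserves this condition.  Use it to make $a_{11}$ as
small as possible, and then apply some $\tau_{12}(u)$ to get
$n(a_{12})\le a_{11}^2/2$.  Minimality gives $a_{22}\ge a_{11}$, and so
\[
 \mu=a_{11}a_{22}-n(a_{12})\ \ge\ \tfrac12a_{11}^2\ \ge\ \tfrac12\mu^2.
\]
Hence $\mu\le2$, and $a_{11}=\mu$ in both cases.  If $\mu=2$, the standard flag
is short.  If $\mu=1$, then suitable $\tau_{12}$ and $\tau_{13}$ clear $a_{12}$
and $a_{13}$.  Now $a_{22}=a^\#_{33}=1$, so a suitable $\tau_{23}$ clears
$a_{23}$, and $N(a)=1$ gives $a=I$.
\end{proof}

\begin{lemma}[a test for minimum $2$]\label{lem:test}
A polarization with $a_{11}=a_{22}=n(a_{12})=2$ has minimum $2$.
\end{lemma}

\begin{proof}
Such a polarization has two short flags with the same second member, namely
$(e_1,e_3)$ and $(e_2,e_3)$.  By Proposition~\ref{prop:minimum}, it suffices to
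show that $I$ has no such pair.  A primitive $x\in\cR$ with $T(I,x)=2$ has a
permutation of $(1,1,0)$ on the diagonal and a single nonzero entry above it,
which is a unit.  Two such elements with different diagonals have pairing $1$.
If they have the same diagonal and units $u,u'$, their pairing is $2+(u,u')$,
and this vanishes only for $u'=-u$.
\end{proof}

\section{The normal form and the flag stabilizer}\label{sec:normal}

\subsection{Triality and the normal forms}

Let $\cK$ be the set of $a\in\Lambda$ with
\[
 a_{11}=a_{22}=a_{33}=2,\qquad n(a_{12})=2,\qquad n(a_{13})=n(a_{23})=1,
 \qquad N(a)=1.
\]
Its members with $a_{13}=a_{23}=1$ are the matrices
\begin{equation}\label{eq:kappa}
 \kappa_\lambda=\begin{pmatrix}2&\lambda&1\\ \bar\lambda&2&1\\1&1&2\end{pmatrix},
 \qquad n(\lambda)=2,\quad(\lambda,1)=1.
\end{equation}
The entries of $\kappa_\lambda$ lie in $\R[\lambda]\cong\C$, and its leading
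minors are $2,2,1$.  So it is a polarization, of minimum $2$ by
Lemma~\ref{lem:test}.

\begin{lemma}[the roots of $\lambda^2-\lambda+2$]\label{lem:lambda}
The elements $\lambda\in\cO$ with $n(\lambda)=2$ and $(\lambda,1)=1$ form one
orbit under $\Aut(\cO)$, with stabilizers of order $21$.
\end{lemma}

\begin{proof}
The roots of $E_8$ that have inner product $1$ with $(2,0^7)$ are the $64$
vectors $(\frac12,\pm\frac12,\dots,\pm\frac12)$ with an even number of minus
signs.  By \ref{O2}, there are therefore $2160\cdot64/240=576$ elements
$\lambda$.  Given one of them, we can choose the coordinates so that
$\lambda=(2,0^7)$ and, after an even number of sign changes,
$1=(\frac12,\dots,\frac12)$.

The stabilizer $H$ of $\lambda$ in $\Aut(\cO)$ permutes the $16$ elements of
norm $2$ congruent to $\lambda$ modulo $2\cO$.  So it consists of signed
permutations.  As it fixes $1$ and $\lambda$, it is a subgroup of the symmetric
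group on the last seven coordinates.  An element with $c$ cycles on these
coordinates fixes a subalgebra of $\OO$ of dimension $c+1$.  Proper subalgebras
have dimension at most $4$, so $c\le3$ for every nontrivial element.

An involution on seven letters has at least four cycles, so $|H|$ is odd.  A
nontrivial element preserving a pair of letters would thus fix both, and would
be a $5$-cycle on the others.  This is impossible by \ref{O4}.  Hence $H$ acts
freely on the $21$ pairs, and $|H|\le21$.  The orbit of $\lambda$ has at least
$12096/21=576$ elements, which proves both assertions.
\end{proof}

Let $\Tri$ be the subgroup of $\Gamma$ fixing $e_1$, $e_2$, and $e_3$.  Its
elements are automorphisms of $J_I$, so they satisfy $g^*=g$ and preserve the
Peirce spaces.  They act on $x_{12},x_{23},x_{13}$ by isometries
$\alpha_1,\alpha_2,\alpha_3$ of $\cO$.  By the formula for $N$, the triples
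that occur are exactly those with
\begin{equation}\label{eq:triality}
 \alpha_1(s)\,\alpha_2(t)=\alpha_3(st)\qquad(s,t\in\cO).
\end{equation}
In particular $\Tri$ preserves $\cK$.

\begin{lemma}[the triality action]\label{lem:triality}
The group $\Tri$ has order $240^2\cdot12096$.  It is transitive on $\cK$, with
stabilizers of order $21$.
\end{lemma}

\begin{proof}
For a unit $u$, the Moufang identities show that the triples
\[
 (s\mapsto usu,\ \ s\mapsto\bar us,\ \ s\mapsto us),\qquad
 (s\mapsto-us,\ \ s\mapsto su,\ \ s\mapsto-usu)
\]
satisfy \eqref{eq:triality}.  Let $(x_{13},x_{23})$ be a pair of units.  A
triple of the first kind moves it to a pair $(1,w)$.  If $u$ is imaginary, the
triple of the second kind sends $(1,w)$ to $(1,wu)$.  Choose a unit $u$
orthogonal to $1$ and $w$; the roots orthogonal to these two form a system
$E_7$, $E_6$, or $D_6$.  Then $wu$ is imaginary, since $(wu,1)=-(w,u)=0$, and a
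second step of the same kind leads to $(1,1)$.  So $\Tri$ is transitive on the
$240^2$ pairs of units.

If $\alpha_2(1)=\alpha_3(1)=1$, then \eqref{eq:triality} gives
$\alpha_1=\alpha_2=\alpha_3\in\Aut(\cO)$.  The stabilizer of $(1,1)$ is
therefore $\Aut(\cO)$, acting entrywise.  Now apply \ref{O4}, and apply
Lemma~\ref{lem:lambda} to the matrices \eqref{eq:kappa}.
\end{proof}

\subsection{The stabilizer of the standard flag}

Let $P=\{g\in\Gamma:g^*e_1=e_1,\ ge_3=e_3\}$.  Its elements preserve the
entries $x_{11}$ and $x^\#_{33}$ of every matrix $x$.  It contains $\Tri$ and,
by \eqref{eq:tau-dual}, the $\tau_{ij}(u)$ with $i<j$.  For $p,q,r\in\cO$ put
\[
 \nu(p,q,r)=\tau_{12}(p)\,\tau_{13}(r)\,\tau_{23}(q).
\]

\begin{lemma}[triangular factorization]\label{lem:factor}
Every $g\in P$ can be written in exactly one way as $g=d\,\nu(p,q,r)$ with
$d\in\Tri$.
\end{lemma}

\begin{proof}
Put $y=g^{-1}e_1$ and $z=g^{-1}e_2$.  These lie in $\cR$, with $y_{11}=1$ and
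$z_{11}=0$, so the first row of $z$ vanishes.  From $z+e_3=g^{-1}(e_2+e_3)$ we
get $(z+e_3)^\#=e_1$, and the $(1,1)$ entry of this equation is $z_{22}=1$.

We must show that exactly one $\nu=\nu(p,q,r)$ has $\nu y=e_1$ and $\nu z=e_2$.
The element $\nu z=\tau_{23}(q)z$ of $\cR$ has second row $(0,1,z_{23}+q)$, so
it is $e_2$ exactly when $q=-z_{23}$.  With this $q$, put $y'=\tau_{23}(q)y$.
The element $\nu y$ of $\cR$ has first row $(1,y'_{12}+p,y'_{13}+r)$, so it is
$e_1$ for exactly one pair $(p,r)$.
\end{proof}

\subsection{Reduction in minimum \texorpdfstring{$2$}{2}}

Call a polarization $a$ \emph{adapted} if $\mu(a)=2$ and the standard flag is
short for it, that is, $a_{11}=a^\#_{33}=2$.  The group $P$ permutes the
adapted polarizations, and the members of $\cK$ are adapted.  The next
proposition is the heart of the proof.

\begin{proposition}[the reduction count]\label{prop:normal-form}
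If $a$ is adapted, then $\nu(p,q,r)\,a\in\cK$ for exactly
$128\cdot2\cdot8=2^{11}$ triples $(p,q,r)\in\cO^3$.
\end{proposition}

\begin{proof}
Write $b=a^\#$.  For every adapted polarization, \eqref{eq:adjoint} and the
formulas for the adjoint give
\begin{equation}\label{eq:relations}
 \begin{aligned}
 2a_{22}&=2+n(a_{12}),\qquad& 2b_{22}&=2+n(b_{23}),\\
 2a_{33}&=b_{22}+n(a_{13}),& 2a_{23}&=a_{21}a_{13}-b_{23}.
 \end{aligned}
\end{equation}
By the first three of these, it lies in $\cK$ if and only if
\[
 n(b_{23})=4,\qquad n(a_{13})=1,\qquad n(a_{12})=2,\qquad n(a_{23})=1.
\]
By \eqref{eq:tau} and \eqref{eq:tau-dual}, the three factors of $\nu$, in the
order in which they are applied, change the entries as follows:
\[
 \begin{array}{c|ccc}
  &b_{23}&a_{13}&a_{12}\\ \hline
  \tau_{23}(q)&b_{23}-2q&a_{13}+a_{12}q&a_{12}\\
  \tau_{13}(r)&b_{23}&a_{13}+2r&a_{12}\\
  \tau_{12}(p)&b_{23}&a_{13}&a_{12}+2p
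 \end{array}
\]
Both $b_{23}$ and $a_{12}$ have even norm, by \eqref{eq:relations}.  Neither
lies in $2\cO$.  Otherwise we could make it zero and obtain $b_{22}=1$ or
$a_{22}=1$, contrary to \eqref{eq:diagonal}.

We now use \ref{O3} three times, keeping the names $a,b$ after each step.
There are $128$ values of $q$ that make $n(b_{23})=4$.  After any of them
$b_{22}=3$, so $n(a_{13})$ is odd, and two values of $r$ make $n(a_{13})=1$.
Then $16$ values of $p$ make $n(a_{12})=2$.  They fall into eight pairs, the
two members of a pair giving opposite values of $a_{12}$.  The last relation in
\eqref{eq:relations} gives
\[
 4n(a_{23})=6-(a_{21}a_{13},b_{23}),
\]
so the two values of $n(a_{23})$ in a pair have sum $3$.  Each is at most $2$,
because $4-n(a_{23})=b_{11}\ge2$.  Hence exactly one member of each pair has
$n(a_{23})=1$.
\end{proof}

Fix one of the matrices \eqref{eq:kappa}, call it $\kappa$, and let $G$ be its
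stabilizer in $\Gamma$.

\begin{corollary}[uniqueness and flag transitivity]\label{cor:flags}
Every polarization of minimum $2$ lies in $\Gamma\kappa$.  The group $G$ is
transitive on the short flags of $\kappa$, with stabilizers of order
$2^{11}\cdot21=43008$.
\end{corollary}

\begin{proof}
Let $\mu(a)=2$.  By Proposition~\ref{prop:minimum}, $a$ has a short flag; let
$\phi$ be any one.  By Lemma~\ref{lem:euclid}, some $g\in\Gamma$ moves $\phi$
to the standard flag, and then $ga$ is adapted.  By
Proposition~\ref{prop:normal-form} and Lemma~\ref{lem:triality}, there is
$h\in P$ with $hga=\kappa$.  This proves the first assertion.  For $a=\kappa$,
the element $hg$ lies in $G$ and moves $\phi$ to the standard flag, which
proves transitivity.

Finally we count the $h\in P$ with $h\kappa\in\cK$.  By Lemma~\ref{lem:factor}
and Proposition~\ref{prop:normal-form}, there are $2^{11}|\Tri|$ of them.
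Since $\cK\subset P\kappa$, their number is also $|\cK|\,|G\cap P|$.  Thus
$|G\cap P|=2^{11}|\Tri|/|\cK|=2^{11}\cdot21$.
\end{proof}

\section{The rank-one elements of trace \texorpdfstring{$2$}{2}}
\label{sec:shell}

Let $J=J_\kappa$, with $E$, $\Tr$, and $\langle\ ,\ \rangle$ as in
\eqref{eq:isotope}, and identify $G$ with $\Aut(J)$ by $g\mapsto g^*$.  Put
\[
 X=\{x\in\cR:\Tr(x)=2\}.
\]
These are the elements of $J$ that are twice a primitive idempotent of
$J\otimes\Q$.  Since $\mu(\kappa)=2$, they are primitive vectors, and every
scale-$2$ frame of $J$ is primitive.  Call $x,y\in X$ \emph{neighbours} if
$\langle x,y\rangle=0$.  By \eqref{eq:isotope}, the map
$(x,y)\mapsto(x,U_\kappa y)$ is a bijection from the ordered pairs of
neighbours to the short flags of $\kappa$.  It is $G$-equivariant, because
$T(\,\cdot\,,U_\kappa y)=\langle\,\cdot\,,y\rangle$.

For any $z\in X$ there is an isomorphism $J\otimes\R\cong\Her_3(\OO)$ taking
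$z$ to $2e_3$.  In these real coordinates, every neighbour $y$ of $z$ has
vanishing third row.  Thus $y/2$ and $z/2$ are orthogonal idempotents, and
$\{y,z,2E-y-z\}\subset X$ is the unique scale-$2$ frame containing $y$ and $z$.
Moreover, the cross product in $J$ of two neighbours of $z$ is a real multiple
of $z$.

\begin{lemma}[the local structure]\label{lem:local}
Every element of $X$ has $18$ neighbours, and so lies in nine scale-$2$ frames.
Distinct $x,y\in X$ satisfy $\langle x,y\rangle\in\{0,1,2\}$.  If
$\langle x,y\rangle=2$, they have exactly one common neighbour.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:minimum} and Corollary~\ref{cor:flags}, the first
assertion amounts to counting the $x\in\cR$ with $T(x,e_3)=0$ and
$T(\kappa,x)=2$.  Such an $x$ has vanishing third row.  With $m=x_{22}\ge0$ and
$c=x_{12}$, the conditions are
\[
 x_{11}m=n(c),\qquad 2x_{11}+2m+(\lambda,c)=2.
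\]
For $m=0$ the only solution is $e_1$.  For $m>0$, eliminating $x_{11}$ gives
\[
 n(2c+m\lambda)=2m(2-m).
\]
For $m=1$ there are $16$ solutions by \ref{O3}, each with $x_{11}=n(c)$.  For
$m=2$ there is one, with $c=-\lambda$ and $x_{11}=1$.  The total is $18$.

Let $x\ne y$ lie in $X$.  Positivity and Cauchy--Schwarz give
$0\le\langle x,y\rangle<4$.  Let $z\in J$ be the cross product of $x$ and $y$
formed with the adjoint of $J$.  Since $x$ and $y$ have rank one, the standard
identities of a cubic Jordan algebra give
\[
 z^\#=0,\qquad \langle z,x\rangle=\langle z,y\rangle=0,\qquad
 \Tr(z)=\Tr(x)\Tr(y)-\langle x,y\rangle=4-\langle x,y\rangle.
\]
The trace is positive, so $z\in\cR$ and $\Tr(z)\ge2$.  Hence the integer
$\langle x,y\rangle$ is at most $2$.  If it equals $2$, then $z\in X$ is a
common neighbour.  Every common neighbour is proportional to $z$ and has trace
$2$, so it equals $z$.
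\end{proof}

\begin{proposition}[the point count]\label{prop:819}
One has $|X|=819$.
\end{proposition}

\begin{proof}
Fix $x\in X$ and put $X_i=\{y\in X:\langle x,y\rangle=i\}$, so that $X_4=\{x\}$
and $|X_0|=18$.  The pairings of $x$ with the members of a frame have sum
$\langle x,2E\rangle=4$.  By Lemma~\ref{lem:local}, every frame therefore has
one of the types
\[
 (4,0,0),\qquad(0,2,2),\qquad(2,1,1).
\]
A point of $X_0$ lies in one frame of the first type and eight of the second,
so it has $16$ neighbours in $X_2$.  A point of $X_2$ has exactly one neighbour
in $X_0$.  It thus lies in one frame of the second type and eight of the third,
and has $16$ neighbours in $X_1$.  All nine frames through a point of $X_1$ are
of the third type, so that point has nine neighbours in $X_2$.  Counting pairs
of neighbours gives
\[
 |X_2|=18\cdot16=288,\qquad |X_1|=288\cdot16/9=512,
\]
and $|X|=1+18+288+512=819$.
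\end{proof}

\section{The two integral classes}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:dictionary} and~\ref{prop:minimum} and
Corollary~\ref{cor:flags}, there are exactly two definite classes: $J_I$, of
minimum $1$, and $J_\kappa$, of minimum $2$.  The matrix $v$ of \eqref{eq:v}
has entries in $\R[\beta]\cong\C$.  Since $n(\beta)=2$ and $\beta^3=2-\beta$,
its leading minors are $2$, $2$, and $8-12+(\beta^3,1)=1$.  So $v$ is a
polarization, of minimum $2$ by Lemma~\ref{lem:test}, and
$J_E=J_v\cong J_\kappa$.

The only elements of $\cR$ of trace $1$ in $J_I$ are $e_1,e_2,e_3$.  The group
$\Aut(J_I)$ induces all permutations of them, with kernel $\Tri$.  By
Lemma~\ref{lem:triality},
\[
 |\Aut(J_I)|=6\cdot240^2\cdot12096=2^{15}3^6 5^2 7.
\]
By Lemma~\ref{lem:local} and Proposition~\ref{prop:819}, $\kappa$ has
$819\cdot18=14742$ short flags.  Corollary~\ref{cor:flags} now gives
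\[
 |\Aut(J_E)|=14742\cdot43008=2^{12}3^5 7^2 13.
\]
Each short flag determines a primitive scale-$2$ frame, and each such frame
arises from six short flags.  Hence there are $14742/6=2457$ frames.  They form
one orbit, with stabilizers of order $6\cdot43008=258048$.

By Lemma~\ref{lem:gluing} below, the gluing data of these frames are admissible
and mutually isomorphic.  Conversely, take an admissible definite datum whose
frame is primitive of scale $2$ and whose order has no rank-one element of
trace $1$.  By the same lemma, it is the datum of this framed order.  The order
is not isomorphic to $J_I$, so it is isomorphic to $J_E$, and the isomorphism
carries its frame to one of the $2457$ frames.  The datum therefore lies in the
same class.
\end{proof}

As a check, the two orders give
\[
 \frac1{|\Aut(J_I)|}+\frac1{|\Aut(J_E)|}=\frac{691}{2^{15}3^6 5^2 7^2 13},
\]
which is the value of Gross's mass formula \cite{Gross}.  For the
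identification of the two groups by name, which is not part of
Theorem~\ref{thm:main}, see \cite{ElkiesGross,HohnAlbert}.

\appendix

\section{Peirce--triality gluing data}\label{sec:gluing}

We recall the notion from \cite[Appendix~A]{HohnAlbert}.  The formal lemma that
follows is also observed there; we include its proof for completeness.

Let $V$ be a rational Albert algebra with a frame $\{f_1,f_2,f_3\}$ of
orthogonal primitive idempotents.  It has the orthogonal Peirce decomposition
$V=V_0\oplus V_1\oplus V_2\oplus V_3$, where $V_0$ is spanned by the $f_i$ and
the other three summands have dimension $8$.  To give the norm of $V$ is to
give three quadratic forms and a trilinear triality form on these summands.

\begin{definition}\label{def:datum}
A \emph{complete Peirce--triality gluing datum} consists of such a framed
algebra $V$, full lattices $L_i\subset V_i$ whose sum $L$ is integral for the
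trace pairing, and a subgroup
\[
 C\subset L^\vee/L=\bigoplus_{i=0}^3L_i^\vee/L_i.
\]
Let $J(C)\subset L^\vee$ be the preimage of $C$.  The datum is
\emph{admissible} if $C$ is isotropic for the discriminant bilinear form, $C$
meets each of the four summands trivially, and $J(C)$ is an Albert algebra over
$\Z$ for the identity and cubic structure of $V$.  We then call $J(C)$ its
\emph{order}.  The datum is \emph{definite} if $V$ is, and its frame is
\emph{primitive of scale $m$} if $m$ is the least positive integer with all
$mf_i\in J(C)$.  An \emph{isomorphism} of data is an isomorphism of rational
Albert algebras that matches the unordered frames, the four lattices, and the
subgroups $C$.
\end{definition}

The datum of an Albert algebra $J$ over $\Z$ with a rational frame is given by
$V=J\otimes\Q$, $L_i=J\cap V_i$, and $C=J/L$.

\begin{lemma}[data and framed orders]\label{lem:gluing}
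The datum of a framed Albert algebra over $\Z$ is admissible, and isomorphic
framed algebras have isomorphic data.  Every admissible datum is the datum of
its own framed order.
\end{lemma}

\begin{proof}
The trace pairing is integral on $J$, so $L\subset J\subset L^\vee$ and $J/L$
is isotropic.  Its preimage is $J$, and it meets each summand trivially because
$J\cap V_i=L_i$.  An isomorphism of framed algebras matches the Peirce spaces,
hence the lattices $L_i$ and the quotients $J/L$.

Now take an admissible datum, and let $x\in J(C)\cap V_i$.  Then
$x\in L_i^\vee$, and its class lies in $C\cap(L_i^\vee/L_i)=0$.  So
$J(C)\cap V_i=L_i$ for all $i$, and $J(C)/L=C$.
\end{proof}

\end{document}
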